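\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ls}{\lesssim}

\begin{document}

\title{Sharp error bounds for analytical expansions of parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closed-form Taylor approximations of Lorig, Pagliarani and Pascucci for a uniformly parabolic Cauchy problem in $d$ dimensions. For every order $N\ge0$, every H\"older regularity $r>N$ of the coefficients and every regularity $k\ge0$ of the datum, we find the exact worst-case order of the error, both for small times and for the $m$-step bootstrap. The bootstrap error is of order $m^{-\min\{\lfloor N/2\rfloor+1,\,r,\,(r+k)/2\}}$, with a logarithmic factor on one critical line, which we also determine. We obtain the exact order for the fundamental solution as well.
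\end{abstract}

\section{Introduction}

Expansions around a Gaussian kernel give explicit approximations of transition densities and option prices over short times. A long time interval is handled by cutting it into $m$ pieces and composing the approximations, a procedure known as bootstrapping. This paper determines the accuracy of both steps for the Cauchy problem
\begin{equation}\label{pde}
\begin{cases}(\partial_t+\A)u(t,x)=0,& t\in[0,T[,\ x\in\R^d,\\ u(T,x)=\ph(x),&x\in\R^d,\end{cases}
\end{equation}
where
\[
\A=\sum_{i,j=1}^d a_{ij}(t,x)\partial_{x_ix_j}+\sum_{i=1}^d a_i(t,x)\partial_{x_i}+a(t,x)=\sum_{|\alpha|\le2}a_\alpha(t,x)D^\alpha .
\]

Building on \cite{PP}, Lorig, Pagliarani and Pascucci \cite{LPP} construct an explicit approximation of any order $N$ from the Taylor polynomials of the coefficients. For coefficients with $N+1$ bounded derivatives and data with $k\in\{0,1,2\}$ bounded derivatives, they bound the error by $C(T-t)^{(N+k+1)/2}$. For $N\ge1$ they bound the bootstrap error by $Cm^{-(N+k-1)/2}$. The small-time bounds were extended to degenerate operators in \cite{PPP}. The closely related Dyson--Taylor method and its bootstrap were developed in \cite{CCMN,CCLMN,CMN}. For smooth coefficients, \cite{CMN} gives the rate $m^{-(N-1)/2}$ in weighted Sobolev norms. These global bounds come from adding the norms of the local errors.

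More is known for $N=0$, where the bootstrap is an Euler scheme. With smooth coefficients it has order one \cite{TT}, also for bounded data and for densities \cite{BT,KMa,GL}. With $r$-H\"older coefficients, $r<1$, Mikulevi\v cius and Platen \cite{MP} obtain the order $r/2$ for regular data. Konakov and Menozzi \cite{KMe} obtain $r/2$ for H\"older data and $r/2-o(1)$ for densities, and Frikha \cite{Fr} obtains $r/2$ for densities in dimension one. Better rates are available if only the drift is rough \cite{Ho}. For smooth coefficients, Iguchi and Yamada \cite{IY} construct high order discretizations of heat kernels by operator splitting around the Euler scheme.

Three questions remain. (i) What is the true rate of the bootstrap? (ii) Does it hold for rough data and for the fundamental solution? (iii) How much regularity of the coefficients does it require? We answer them as follows.
\begin{enumerate}
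\item We find the small-time order of the error for all H\"older regularities of the coefficients and of the datum.
\item We bound the bootstrap error for solutions and for the fundamental solution. Under the hypotheses of \cite{LPP}, the gain for $k=0,1$ is a full power of $m$, up to a factor $\sqrt{\log m}$. For the time-homogeneous Euler scheme with $r$-H\"older coefficients and data, $r<1$, the order is $r$ instead of $r/2$.
\item We prove matching lower bounds, logarithmic factors included.
\end{enumerate}

The proofs use the fact that local errors oscillate, and so partly cancel when integrated against the fundamental solution. The idea of moving derivatives onto the density goes back to \cite{BT,KMa}, and negative H\"older norms of the one-step Euler defect are used in \cite{BDG,Ho}. We allow complex coefficients, because the lower bounds then reduce to differentiating the error at the heat equation.

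Section~\ref{sec:basis} fixes the assumptions and recalls the expansion. Section~\ref{sec:main} states the results and Section~\ref{sec:appl} applies them to diffusions. After some Gaussian estimates in Section~\ref{sec:prel}, the three theorems are proved in Sections~\ref{sec:small}, \ref{sec:large} and~\ref{sec:lower}.

\section{The Taylor expansion}\label{sec:basis}

Write $\kappa>0$ as $n+\kappa'$ with $n\in\mathbb N_0$ and $0<\kappa'\le1$. Let $\Cc^\kappa$, with norm $\|\cdot\|_\kappa$, be the space of functions whose derivatives up to order $n$ are bounded and $\kappa'$-H\"older continuous. Let $\Cc^0$ be the bounded Borel functions with the supremum norm. For integer $k$, $\Cc^k$ is the space $C_b^{k-1,1}$ of \cite{LPP}. We fix $\overline T>0$, $M>1$, $N\in\mathbb N_0$ and a real number $r>N$.

\begin{assumption}\label{ass}
The coefficients are complex-valued Borel functions with $a_{ij}=a_{ji}$, and
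\[
\|a_\alpha(t,\cdot)\|_r\le M,\qquad \operatorname{Re}\sum_{i,j}a_{ij}(t,x)\xi_i\xi_j\ge M^{-1}|\xi|^2,\qquad t\in[0,\overline T],\ x,\xi\in\R^d .
\]
\end{assumption}

The setting of \cite{LPP} is $r=N+1$, with real coefficients that are continuous in time. We denote the fundamental solution of $\partial_t+\A$ by $\Gamma$ and the operator with kernel $\Gamma(s,\cdot\,;s',\cdot)$ by $P_{s,s'}$. Thus $u(t)=P_{t,T}\ph$. Equations are understood for almost every time.

For $z\in\R^d$ and $n<r$ set
\[
\A_n^z(t)=\sum_{|\alpha|\le2}\sum_{|\gamma|=n}\frac{D^\gamma a_\alpha(t,z)}{\gamma!}(x-z)^\gamma D^\alpha .
\]
The terms of the expansion centered at $z$ are defined by
\begin{equation}\label{nested}
\partial_tu_n^z+\sum_{i=0}^n\A_i^zu^z_{n-i}=0,\qquad u_0^z(T)=\ph,\qquad u_n^z(T)=0\quad(n\ge1).
\end{equation}
Let $K^z_{t,s}$ be the Gaussian kernel with Fourier multiplier $\exp\int_t^s\sum_\alpha a_\alpha(\theta,z)(\ii\xi)^\alpha\dd\theta$. Then $u_0^z(t)=K^z_{t,T}*\ph$, and the representation theorem of \cite{LPP} states that, for $n\ge1$,
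\begin{equation}\label{repr}
u_n^z(t)=\sum_{j=1}^n\ \sum_{\substack{i_1+\dots+i_j=n\\ i_1,\dots,i_j\ge1}}\ \int_{t<s_1<\dots<s_j<T}\mathcal G_{i_1}(t,s_1)\cdots\mathcal G_{i_j}(t,s_j)\,u_0^z(t)\dd s_1\cdots\mathrm{d}s_j .
\end{equation}
Here $\mathcal G_i(t,s)$ is obtained from $\A_i^z(s)$ by replacing each factor $x_l-z_l$ with
\begin{equation}\label{Mop}
x_l-z_l+\int_t^s\Big(a_l(\theta,z)+2\sum_{l'}a_{ll'}(\theta,z)\partial_{x_{l'}}\Big)\dd\theta .
\end{equation}
The formula follows from Duhamel's principle and the identity $K^z_{t,s}*(\A^z_i(s)f)=\mathcal G_i(t,s)(K^z_{t,s}*f)$. This identity is checked by Fourier transform, so it holds under Assumption~\ref{ass}.

The $N$-th order Taylor approximation is $\bar u_N(t,x)=\sum_{n\le N}u_n^z(t,x)|_{z=x}$, and $\bar\Gamma_N(t,x;T,y)$ is its kernel. For $0\le t<T\le\overline T$ and $m\ge1$ put
\[
\tau=T-t,\qquad h=\tau/m,\qquad t_j=t+jh .
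\]
Let $Q_j$ be the operator with kernel $\bar\Gamma_N(t_{j-1},\cdot\,;t_j,\cdot)$. The bootstrap approximation is $\bar u_{N,m}(t)=Q_1\cdots Q_m\ph$, and $\bar\Gamma_{N,m}(t,x;T,y)$ is its kernel.

\section{Main results: sharp local and global error bounds}\label{sec:main}

Let $H_v(x)=(4\pi v)^{-d/2}\ee^{-|x|^2/(4v)}$, let $H_0=\delta$, and let $G_v=H_{\Lambda v}$. The constants $C,\Lambda$ below depend only on $d,M,N,r,k,\overline T$. Set
\[
p=\lfloor N/2\rfloor+1,\qquad \rho=\min\{r,N+1\},\qquad L_m=\log(\ee m).
\]

\begin{theorem}\label{th:small}
Under Assumption~\ref{ass}, for every real $k\ge0$ and $\ph\in\Cc^k$,
\begin{equation}\label{small}
|u(t,x)-\bar u_N(t,x)|\le C\|\ph\|_k\,\tau^{\frac12\min\{\rho+k,\ r+2,\ 2p+2\}} .
\end{equation}
Moreover $|\Gamma-\bar\Gamma_N|(t,x;T,y)\le C\tau^{\rho/2}G_\tau(x-y)$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{th:large}
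Let Assumption~\ref{ass} hold and let $m\ge1$. Then
\begin{equation}\label{ker}
|\Gamma-\bar\Gamma_{N,m}|(t,x;T,y)\le C\tau^{\rho/2}\,m^{-\min\{p,\,r/2\}}L_m^{\nu_0}\,G_\tau(x-y),
\end{equation}
where $\nu_0=1$ if $r=2p$ and $\nu_0=0$ otherwise. For every real $k\in[0,2]$ and $\ph\in\Cc^k$,
\begin{equation}\label{sol}
|u(t,x)-\bar u_{N,m}(t,x)|\le C\|\ph\|_k\,\tau^{(\rho+k)/2}\,m^{-\mu}L_m^{\nu},
\end{equation}
where
\[
\mu=\min\Big\{p,\ r,\ \frac{r+k}2\Big\},\qquad
\nu=\begin{cases}1/2&\text{if } r+k=2p,\ r\ge1,\ k\in\mathbb Z,\\ 1&\text{if } r+k=2p,\ r\ge1,\ k\notin\mathbb Z,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{th:lower}
Take suprema over $x,y\in\R^d$, over operators with real smooth coefficients satisfying Assumption~\ref{ass}, and over real $\ph$ with $\|\ph\|_k\le1$, where $k\ge0$. There is $c>0$ such that, for all small $\tau$,
\[
\sup|u-\bar u_N|(t,x)\ge c\,\tau^{\frac12\min\{\rho+k,\ r+2,\ 2p+2\}} .
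\]
For fixed $t<T$ there is $c>0$ such that, for all large $m$,
\[
\sup|u-\bar u_{N,m}|(t,x)\ge c\,m^{-\mu}L_m^\nu,\qquad
\sup\frac{|\Gamma-\bar\Gamma_{N,m}|(t,x;T,y)}{G_\tau(x-y)}\ge c\,m^{-\min\{p,\,r/2\}}L_m^{\nu_0}.
\]
\end{theorem}

For $k\ge2$ we have $\mu=\min\{p,r\}$ and $\nu=0$, so the rate in $m$ is determined for all $k\ge0$. Under the hypothesis $r=N+1$ of \cite{LPP}, the rates are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{datum}&\text{bound in \cite{LPP}},\ N\ge1&\text{exact rate, $N$ odd}&\text{exact rate, $N$ even}\\\hline
\delta_y&\text{none}&m^{-(N+1)/2}L_m&m^{-(N+1)/2}\\
k=0&m^{-(N-1)/2}&m^{-(N+1)/2}L_m^{1/2}&m^{-(N+1)/2}\\
k=1&m^{-N/2}&m^{-(N+1)/2}&m^{-(N+2)/2}L_m^{1/2}\\
k=2&m^{-(N+1)/2}&m^{-(N+1)/2}&m^{-(N+2)/2}
\end{array}
\]

\begin{remark}
Theorem~\ref{th:lower} concerns the worst case, so its examples depend on $\tau$ or $m$. They can be taken time-homogeneous, except for those that produce the logarithms when $r$ is an integer. We do not decide whether these logarithms are needed for time-homogeneous operators. We also do not optimize $\Lambda$.
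\end{remark}

\section{Applications to diffusions and option pricing}\label{sec:appl}

Let $\A$ be the generator of a time-homogeneous diffusion $X$. Then $\bar u_{0,m}(0,x)=\mathbb E\,\ph(X^m_T)$, where $X^m$ is the Euler--Maruyama scheme with $m$ steps started at $x$. Theorem~\ref{th:large} gives
\[
|\mathbb E\,\ph(X_T)-\mathbb E\,\ph(X_T^m)|\le C\|\ph\|_k\begin{cases}m^{-r},& r<1,\ k\ge r,\\ m^{-1}L_m^{1/2},&r=k=1,\\ m^{-1},&r\ge1,\ r+k>2.\end{cases}
\]
In particular, Lipschitz coefficients suffice for weak order one. For time-dependent coefficients, the case $N=0$ is the Euler scheme with coefficients averaged in time over each step. This differs from the scheme of \cite{MP,KMe}, which also freezes the time variable.

In a local volatility model written in log-price, a put payoff belongs to $\Cc^1$ and a digital payoff belongs to $\Cc^0$. The bootstrap with $N=2$ therefore has error $O(m^{-2})$ for a put if $r>3$, and for a digital option if $r>4$. For smooth coefficients, passing from an even order $N$ to $N+1$ does not improve the rate in $m$.

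\section{Gaussian estimates}\label{sec:prel}

We write $A\ls B$ for $A\le CB$, with $C$ as in Section~\ref{sec:main}, and we allow $\Lambda$ to be larger on the right than on the left. It is enlarged only a bounded number of times. All times and length scales are $\ls1$. We put $r_1=\min\{r,1\}$.

A \emph{weight at scale $\lambda$} is a positive constant times a product of at most two Gaussians $G_v(\cdot-y)$ with $v\gtrsim\lambda^2$. For such a weight $W$, for $v\ls\lambda^2$ and for fixed $q\ge0$, the inequality $|x+\zeta'|^2\ge|x|^2/2-|\zeta'|^2$ gives
\begin{equation}\label{absorb}
\big(1+|\zeta|/\sqrt v\big)^q\,G_v(\zeta)\sup_{|\zeta'|\le|\zeta|+C\lambda}W(x+\zeta')\ls G_v(\zeta)W(x).
\end{equation}
We use this and $G_v*G_{v'}=G_{v+v'}$ freely. We write $w\in\Oc^\kappa_\lambda(W)$ if, for every $z$, the $\Cc^\kappa$ norm of $w(z+\lambda\,\cdot)$ on the unit ball is $\ls W(z)$. This property persists when $\lambda$ decreases, and weights multiply under products. If $\mathbf T_xw$ is the Taylor polynomial at $x$ of degree $<\kappa$, then \eqref{absorb} gives
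\begin{equation}\label{taylor}
\int|(w-\mathbf T_xw)(x+\zeta)|\,G_v(\zeta)\dd\zeta\ls(\sqrt v/\lambda)^\kappa\,W(x),\qquad v\ls\lambda^2 .
\end{equation}

After parabolic rescaling, $H_v*K^z_{s,s'}$ is a Gaussian whose parameters are $\Cc^r$ functions of $z$. They range in a compact set on which the covariance has positive definite real part. Hence, for every $\beta$ and $0\le v\ls1$,
\begin{equation}\label{Kb}
\big\|z\mapsto D^\beta(H_v*K^z_{s,s'})(x)\big\|_r\ls(v+s'-s)^{-|\beta|/2}\,G_{v+s'-s}(x).
\end{equation}
For every $z$, a solution of $(\partial_s+\A)u=0$ satisfies
\begin{equation}\label{frozen}
u(s)=K^z_{s,s'}*u(s')+\sum_\alpha\int_s^{s'}K^z_{s,\theta}*\big[(a_\alpha(\theta,\cdot)-a_\alpha(\theta,z))D^\alpha u(\theta)\big]\dd\theta .
\end{equation}

The following facts are classical; see \cite[Chapters 1 and 9]{Fri} and \cite[Chapter 1]{Ei}.

\begin{lemma}\label{lem:class}
The kernel $\Gamma$ is continuous in $(x,y)$ and satisfies the Chapman--Kolmogorov identity. For $|\beta|\le2$ and $0\le k\le2$,
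\begin{equation}\label{gauss}
|D_x^\beta\Gamma(s,x;T,y)|\ls(T-s)^{-|\beta|/2}G_{T-s}(x-y),\qquad \|P_{s,T}\ph\|_2\ls(T-s)^{k/2-1}\|\ph\|_k .
\end{equation}
If the local $\Cc^{2+\eps}$ norms of $f(\theta)$ and $\partial_\theta f(\theta)$ grow at most polynomially, uniformly in $\theta$, then
\begin{equation}\label{duh}
P_{s,s'}f(s')-f(s)=\int_s^{s'}P_{s,\theta}(\partial_\theta+\A)f(\theta)\dd\theta .
\end{equation}
If the coefficients depend holomorphically on a parameter, then so does $\Gamma$.
\end{lemma}

We recall why neither real coefficients nor continuity in time is needed. Levi's method starts from $Z(s,x;T,y)=K^y_{s,T}(x-y)$ and $\Phi=(\partial_s+\A)Z$. It defines $\Gamma=Z+\sum_{n\ge1}Z\otimes\Phi^{\otimes n}$, where $\otimes$ is composition in space and time. Its only inputs are \eqref{Kb} and two consequences of it:
\[
\Phi(s,\cdot\,;T,y)\in\Oc^{r_1}_{\sqrt{T-s}}\big((T-s)^{r_1/2-1}G_{T-s}(\cdot-y)\big),\qquad \Big|\int\nabla_x^2Z\dd y\Big|\ls(T-s)^{r_1/2-1}.
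\]
The series converges uniformly over our class of operators, which gives the holomorphy. It yields the first bound in \eqref{gauss} and, for $k>0$, the integrability of $\|u(s)\|_2$. Differentiating \eqref{frozen} and evaluating at $z$ then gives
\[
\|u(s)\|_2\ls(T-s)^{k/2-1}\|\ph\|_k+\int_s^T(\theta-s)^{r_1/2-1}\|u(\theta)\|_2\dd\theta .
\]
Gronwall's lemma gives the second bound. With polynomial weights it also gives uniqueness, hence Chapman--Kolmogorov and \eqref{duh}.

\begin{lemma}\label{lem:reg}
Let $w,\lambda,W$ be as in one of the following cases.
\begin{enumerate}
\item[(i)] $w=\Gamma(t,x_0;s,\cdot)$, $\lambda^2=s-t$ and $W=G_{\lambda^2}(\cdot-x_0)$.
\item[(ii)] $w=D^\beta u(s)$ with $|\beta|\le2$. Here $u$ solves $(\partial_\theta+\A)u=0$ on $[s,s']$, with $s'-s\asymp\lambda^2$, and $\sum_{|\alpha|\le2}|D^\alpha u|\ls W$ there, for a weight $W$ at scale $\lambda$.
\end{enumerate}
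Then $w\in\Oc_\lambda^\kappa(W)$ for every $\kappa<\min\{r,2\}$, and
\begin{equation}\label{zyg}
|\nabla^2H_v*w|\ls(\lambda^{-2}+v^{r_1/2-1})W,\qquad0<v\le\lambda^2 .
\end{equation}
If $r<1$, then also
\begin{equation}\label{mod}
|w(x+\zeta)-w(x)|\ls\big(|\zeta|/\lambda+|\zeta|^r\big)W(x),\qquad|\zeta|\le\lambda .
\end{equation}
\end{lemma}

\begin{proof}
In case (ii), apply $\nabla^2D^\beta H_v*$ to \eqref{frozen} and evaluate at $z$. In case (i), put $g(\theta)=\Gamma(t,x_0;\theta,\cdot)$, $s''=(t+s)/2$ and $f=\nabla^2H_v(\cdot-z)$. Applying \eqref{duh} to $K^z_{\theta,s}*f$ gives
\[
\int g(s)f=\int g(s'')\,K^z_{s'',s}*f+\sum_\alpha\int_{s''}^s\!\int\big[(a_\alpha(\theta,\cdot)-a_\alpha(\theta,z))g(\theta)\big]D^\alpha K^z_{\theta,s}*f\dd x\dd\theta .
\]
In both cases the first term is $\ls\lambda^{-2}W(z)$ and the square bracket is $\ls|x-z|^{r_1}W(x)$. By \eqref{Kb}, the time integral is $\ls W(z)\int_0^\infty(v+\theta)^{r_1/2-2}\dd\theta$. This proves \eqref{zyg}.

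Now write $w=H_{\lambda^2}*w-\int_0^{\lambda^2}\Delta H_v*w\dd v$. Since $H_v=H_{v/2}*H_{v/2}$, each further derivative of the integrand costs a factor $v^{-1/2}$. Splitting the integral at $v=|\zeta|^2$ gives \eqref{mod}. It also shows that, for $\kappa\in\,]0,2[\,\setminus\{1\}$, the bound $|\nabla^2H_v*w|\ls v^{\kappa/2-1}\lambda^{-\kappa}W$ implies $w\in\Oc^\kappa_\lambda(W)$. This settles $\kappa<r_1$.

Let $1<\kappa<\min\{r,2\}$. After halving the time interval, we know that $D^\alpha u(\theta)$, respectively $g(\theta)$, belongs to $\Oc_\lambda^{\kappa-1}(W)$. So the square bracket differs from an affine function by $\ls\lambda^{1-\kappa}|x-z|^\kappa(W(x)+W(z))$. The two derivatives annihilate affine functions. The same computation therefore gives the required bound with exponent $\kappa$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $F\in\Oc_\ell^\kappa(W)$, where $W$ is an integrable weight at scale $\ell$. If $q$ is smooth and $|\alpha|<\kappa+\eta$, then
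\[
\Big|\int F\,D^\alpha q\Big|\ls\ell^{\min\{\eta-|\alpha|,0\}}\,\|q\|_\eta\int W .
\]
\end{lemma}

\begin{proof}
Only the case $\eta\le|\alpha|$ needs proof. Split $F$ by a partition of unity at scale $\ell$. On the ball with center $z$, subtract from $q$ its Taylor polynomial of degree $<\eta$, which $D^\alpha$ annihilates. After cutting off and rescaling, we pair two compactly supported functions, with $\Cc^\kappa$ norm $\ls W(z)$ and $\Cc^\eta$ norm $\ls\ell^\eta\|q\|_\eta$. These norms control the $L^2$-Sobolev norms of all smaller orders. By Plancherel's theorem the ball contributes $\ls\ell^{d+\eta-|\alpha|}\|q\|_\eta W(z)$. Now sum over the balls.
\end{proof}

\section{Proof of Theorem \ref{th:small}: error bounds for small times}\label{sec:small}

Fix a step $[s,s+h]$. Let $U_nf(x)=u_n^z(s,x)|_{z=x}$, for the datum $f$ at time $s+h$.

We first record the structure of \eqref{repr}. Move all derivatives to the right. For $n\ge1$ and $v=s+h-\theta$, the function $u_n^z(\theta,x)$ becomes a finite sum of terms
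\begin{equation}\label{struct}
c(z)\,(x-z)^\gamma D^\beta u_0^z(\theta,x),\qquad\|c\|_{r-n}\ls v^q,\quad|\gamma|\le n,\quad2q+|\gamma|\ge n+\max\{|\beta|,2\},
\end{equation}
where the integer $q$ counts the time integrals. To see the last inequality, give degree $2$ to a time integral, $1$ to $x_l-z_l$ and $-1$ to a derivative. Reordering preserves degrees. Each of the $n$ factors \eqref{Mop} has degree at least $1$, and each $\int\mathrm{d}s_i\,D^\alpha$ has degree $2-|\alpha|\ge0$. Thus $2q+|\gamma|-|\beta|\ge n+2-|\alpha|$ for the rightmost $\alpha$, and that $\alpha$ satisfies $|\alpha|\le\min\{|\beta|,2\}$.

Setting $z=x$, we get a finite sum
\begin{equation}\label{Un}
U_nf(x)=\sum_\beta d_{n,\beta}(z)\,(D^\beta K^z_{s,s+h}*f)(x)\Big|_{z=x},\qquad\|d_{n,\beta}\|_{r-n}\ls h^{\lceil(n+\max\{|\beta|,2\})/2\rceil}.
\end{equation}
For $n\ge N+1$ the last exponent is at least $\lceil(N+3)/2\rceil=p+1$.

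For $0<r'\le r$ put $R_{r'}=P_{s,s+h}-\sum_{n<r'}U_n$. The local error of the scheme is $E=R_\rho$.

\begin{lemma}\label{lem:local}
The kernel of $R_{r'}$ satisfies
\begin{equation}\label{Rb}
|R_{r'}(x,y)|\ls h^{r'/2}G_h(x-y),\qquad\Big|\int R_{r'}(x,y)(y-x)^\beta\dd y\Big|\ls h^{(r'+\max\{|\beta|,2\})/2}.
\end{equation}
Consequently, for $0\le k\le2$ and any weight $W$ at scale $\sqrt h$,
\begin{equation}\label{Rf}
\|R_{r'}f\|_0\ls h^{(r'+k)/2}\|f\|_k,\qquad |R_{r'}f|\ls h^{1+r'/2}\,W\quad\text{if }\sum_{|\beta|\le2}|D^\beta f|\ls W .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r'=r$. Let $e_{\alpha,n}(\theta,\cdot)$ be $a_\alpha(\theta,\cdot)$ minus its Taylor polynomial at $x$ of degree $<r-n$, so that $|e_{\alpha,n}(\theta,\xi)|\ls|\xi-x|^{r-n}$. Apply \eqref{duh} to $\sum_{n<r}u_n^x$ and use \eqref{nested}. For test functions and polynomials $f$ we obtain, as in \cite{LPP},
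\begin{equation}\label{Rduh}
R_rf(x)=\sum_{n<r}\sum_\alpha\int_s^{s+h}\!\!\int\Gamma(s,x;\theta,\xi)\,e_{\alpha,n}(\theta,\xi)\,D^\alpha u_n^x(\theta,\xi)\dd\xi\dd\theta .
\end{equation}
For the kernel bound it suffices to estimate the inner integral with datum $\delta_y$, integrably in $\theta$. By \eqref{struct} and \eqref{Kb},
\[
|D^\alpha u_n^x(\theta,\xi)|\ls v^{-|\alpha|/2}\big(|\xi-x|+\sqrt v\big)^nG_v(\xi-y),\qquad v=s+h-\theta .
\]
So the inner integral is $\ls h^{r/2}v^{-|\alpha|/2}G_h(x-y)$. This is enough unless $|\alpha|=2$ and $v<h/2$. In that case Lemma~\ref{lem:reg} shows that, for some $\eps>0$,
\[
F=\Gamma(s,x;\theta,\cdot)\,e_{\alpha,n}(\theta,\cdot)\in\Oc^\eps_{\sqrt h}\big(h^{(r-n)/2}G_h(\cdot-x)\big).
\]
Since $\int D^\alpha u_n^x\dd\xi=0$, we can replace $F$ by $F-F(y)$. This gains a factor $(v/h)^{\eps/2}$ and proves the kernel bound.

The moment bound for $|\beta|\ge2$ follows at once. For $|\beta|\le1$ take $f=(\cdot-x)^\beta$. Then $u_0^x$ is affine, and \eqref{struct} gives $|D^\alpha u_n^x(\theta,\xi)|\ls(|\xi-x|+\sqrt h)^n(1+|\xi-x|)$. Hence \eqref{Rduh} is $\ls h^{1+r/2}$. Finally, \eqref{Rf} follows by expanding $f$ at $x$.
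\end{proof}

\begin{proof}[Proof of Theorem \ref{th:small}]
Take $h=\tau$. The kernel bound is \eqref{Rb} with $r'=\rho$. Next write $E=R_r+\sum_{N<n<r}U_n$, and let $\|\ph\|_k=1$. By \eqref{Rf}, $|R_r\ph|\ls h^{(r+\min\{k,2\})/2}$. Since $|D^\beta K^z_{s,s+h}*\ph|\ls h^{\min\{k-|\beta|,0\}/2}$, formula \eqref{Un} gives $|U_n\ph|\ls h^{(N+1+k)/2}+h^{p+1}$ for $n>N$. These bounds imply \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{th:large}: error bounds for large times}\label{sec:large}

Lemma~\ref{lem:local} covers $m=1$, so let $m\ge2$ and $\|\ph\|_k=1$. The conclusions are the same for all $r>2p$, so we assume $r\le2p+\frac12$. Let $E_j=P_{t_{j-1},t_j}-Q_j$. Fix $x_0$ and put
\[
I_j[\ph]=\big(P_{t,t_{j-1}}E_jP_{t_j,T}\,\ph\big)(x_0),\qquad I[\ph]=\sum_{j=1}^mI_j[\ph].
\]
For $j\ge2$ we have $I_j[\ph]=\int g\,E_ju(t_j)$, with the notation
\[
g=\Gamma(t,x_0;t_{j-1},\cdot),\qquad\sigma^2=t_{j-1}-t,\qquad V=G_{\sigma^2}(\cdot-x_0).
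\]

\begin{proposition}\label{prop}
The quantities $|I[\delta_y]|$ and $|I[\ph]|$ are bounded by the right-hand sides of \eqref{ker} and \eqref{sol} respectively, with $x=x_0$.
\end{proposition}

\subsection{Reduction to Proposition \ref{prop}}

Let $\Ec_i=P_{t,t_i}-Q_1\cdots Q_i$ and $\Ec_0=0$. Telescoping gives
\begin{equation}\label{tele}
\Ec_i=\sum_{j=1}^i\big(P_{t,t_{j-1}}-\Ec_{j-1}\big)E_jP_{t_j,t_i}.
\end{equation}
By \eqref{gauss} and Lemma~\ref{lem:local}, the kernel of $E_jP_{t_j,t_i}$ is $\ls h^{\rho/2}(i-j+1)^{-1}G_{t_i-t_{j-1}}$. Fix $\Lambda$ so that this bound and \eqref{gauss} hold. Put $\epsilon_0=0$ and $\epsilon_i=\sup_{x,y}|\Ec_i(x,y)|/G_{t_i-t}(x-y)$. Then, with no change of $\Lambda$,
\[
\epsilon_i\le Ch^{\rho/2}\sum_{j\le i}\frac{1+\epsilon_{j-1}}{i-j+1}.
\]
If $Ch^{\rho/2}L_m\le\frac12$, induction gives $\epsilon_i\le2Ch^{\rho/2}L_m$. Otherwise $m$ is bounded, because $h\le\overline T/m$, and we iterate a bounded number of times. In both cases $\epsilon_i\ls h^{\rho/2}L_m$.

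It remains to estimate $\mathcal S=\sum_j\Ec_{j-1}E_jP_{t_j,T}$. We have
\[
|\mathcal S(x,y)|\ls h^{\rho/2}\sum_j\frac{\epsilon_{j-1}}{m-j+1}\,G_\tau(x-y),\qquad\|\mathcal S\ph\|_0\ls h^{\rho/2}\tau^{k/2}\max_j\epsilon_j\quad(k>0).
\]
The second bound holds because $\|E_ju(t_j)\|_0\ls h^{(\rho+k)/2}(m-j+1)^{k/2-1}$. For $k=0$ we integrate the first bound. There are three cases.
\begin{itemize}
\item If $N\ge1$, then $\rho>p$. So $h^\rho L_m^2\ls\tau^{\rho/2}m^{-p}$, which suffices for both estimates.
\item If $N=0$ and $r<2$, then $\rho>r/2$. So $h^\rho L_m^2\ls\tau^{\rho/2}m^{-r/2}$, which gives \eqref{ker} and the case $k=0$. Applying \eqref{ker} on $[t,t_j]$ yields $\epsilon_j\ls h^{\rho/2}j^{(\rho-r)/2}\le h^{\rho/2}$. Hence $\|\mathcal S\ph\|_0\ls h^\rho\tau^{k/2}$ for $k>0$. This suffices because $\rho\ge\mu$.
\item If $N=0$ and $r\ge2$, the previous case with exponent $3/2$ gives $\epsilon_j\ls h^{1/2}j^{-1/4}$. Hence $|\mathcal S(x,y)|\ls hG_\tau(x-y)$ and $\|\mathcal S\ph\|_0\ls h\tau^{k/2}$.
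\end{itemize}
Thus Theorem~\ref{th:large} follows from Proposition~\ref{prop}.

\subsection{Proof of Proposition \ref{prop} for $r>1$}

Here $r>p$. Put $b=2p-r$, so that $-\frac12\le b<\min\{r,2\}$. Fix $\kappa$ with
\[
\max\{1,\ b,\ r-N-1\}<\kappa<\min\{r,2\}.
\]
The next lemma quantifies the oscillation of the local remainder.

\begin{lemma}\label{lem:osc}
Let $V,W$ be weights at a scale $\ell\gtrsim\sqrt h$, with $V$ integrable. Let $g\in\Oc^\kappa_\ell(V)$, and let $D^\beta f\in\Oc_\ell^\kappa(W)$ for $|\beta|\le2$. Then
\[
\Big|\int g\,R_rf\Big|\ls h^{p+1}\ell^{-b}\int VW .
\]
\end{lemma}

\begin{proof}
For $b\le0$ this follows from \eqref{Rf}. Let $b>0$ and $\eta=2-b=r-(2p-2)$. Put $c_\beta(x)=\int R_r(x,y)(y-x)^\beta\dd y$. Taylor's formula and \eqref{Rb} give
\[
\Big|R_rf-\sum_{|\beta|\le3}\frac{c_\beta}{\beta!}D^\beta f\Big|\ls h^{1+r/2}(\sqrt h/\ell)^\kappa\,W\ls h^{p+1}\ell^{-b}W .
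\]
If $b\le1$, the terms with $|\beta|=3$ are $\ls h^{(r+3)/2}\ell^{-1}W\ls h^{p+1}\ell^{-b}W$. It remains to estimate $\int Fc_\beta$, with $F=gD^\beta f$, in two cases:
\begin{equation}\label{cases}
|\beta|\le2,\quad F\in\Oc_\ell^\kappa(VW);\qquad\qquad|\beta|=3,\quad b>1,\quad F\in\Oc^{\kappa-1}_\ell(\ell^{-1}VW).
\end{equation}

\emph{Step 1: a formula for $c_\beta$.} Let $\pi=(\cdot-x)^\beta$ and $B_j=\A(s_1)\cdots\A(s_j)$. Let $\int_{(j)}$ denote integration over $s<s_1<\dots<s_j<s+h$. Iterating \eqref{duh} gives
\[
P_{s,s+h}\pi=\sum_{j=0}^p\int_{(j)}B_j\pi+\int_{(p)}(P_{s,s_1}-1)B_p\pi .
\]
For the datum $\pi$, the functions $u_n^x$ are polynomials centered at $x$, with bounded degrees and coefficients. Iterating the integral form of \eqref{nested} therefore gives
\[
\sum_{n<r}U_n\pi(x)=\sum_{j=0}^p\int_{(j)}\ \sum_{\substack{i_1+\dots+i_j<r\\ i_1,\dots,i_j\ge0}}\A^x_{i_1}(s_1)\cdots\A^x_{i_j}(s_j)\pi(x)+O(h^{p+1}).
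\]
By Leibniz's rule, the term with indices $i_1,\dots,i_j$ is the part of $B_j\pi(x)$ in which exactly $i_l$ derivatives fall on the $l$-th coefficient. At most $2j-2<r$ derivatives fall on the coefficients in total. So the inner sum equals $B_j\pi(x)$, and
\[
c_\beta(x)=\int_{(p)}(P_{s,s_1}-1)B_p\pi(x)+O(h^{p+1}).
\]
Write $B_p=\sum_\gamma q_\gamma D^\gamma$. Then $\|q_\gamma\|_\eta\ls1$, and $\|q_\gamma\|_{\eta+1}\ls1$ if $|\gamma|=3$. By \eqref{duh}, $(P_{s,s_1}-1)[(\cdot-x)^{\beta-\gamma}](x)=O(h)$. Hence, up to $O(h)$, the integrand is a linear combination of the functions
\[
J_\gamma(x)=\int\Gamma(s,x;s_1,x+\zeta)\,\zeta^{\beta-\gamma}\big(q_\gamma(x+\zeta)-q_\gamma(x)\big)\dd\zeta,\qquad\gamma\le\beta .
\]

\emph{Step 2: we show that $|\int FJ_\gamma|\ls h\ell^{-b}\int VW$.} This will finish the proof, since the simplex has volume at most $h^p$. In both cases of \eqref{cases}, terms that are $O(h)$ satisfy this bound. By mollification we may take $q_\gamma$ smooth.

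If $\eta\ge1$, then $J_\gamma=O(h)$ for $\gamma\ne\beta$. By \eqref{Rb} with $r'=1$, replacing $\Gamma$ by the kernel of $U_0$ changes $J_\beta$ by $O(h)$. If $\eta<1$, then $p\ge2$ and $r>2$. By \eqref{Rb} with $r'=2$, replacing $\Gamma$ by the kernel of $U_0+U_1$ changes each $J_\gamma$ by $O(h)$.

The term with $U_0$ and $\gamma=\beta$ equals, up to $O(h)$,
\[
\sum_\alpha\int_s^{s_1}\!\!\int a_\alpha(\theta,x)K^x_{s,\theta}(\zeta)\,D^\alpha q_\beta(x-\zeta)\dd\zeta\dd\theta .
\]
For fixed $\theta$ and $\zeta$, apply Lemma~\ref{lem:pair} to $F(x)a_\alpha(\theta,x)K^x_{s,\theta}(\zeta)$ and $q_\beta(\cdot-\zeta)$, using \eqref{Kb}. The two regularities are $\kappa,\eta$ in the first case of \eqref{cases}, and $\kappa-1,\eta+1$ in the second. Their sum exceeds $2$, and we obtain $h\ell^{\eta-2}\int VW$ as required.

The other terms occur only if $\eta<1$. By \eqref{Kb} and \eqref{Un} they have the form
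\[
\int_0^1\!\!\int\widetilde K(x,\zeta)\,\zeta\cdot\nabla q_\gamma(x+\theta\zeta)\dd\zeta\dd\theta,\qquad\|\widetilde K(\cdot,\zeta)\|_1\ls\sqrt h\,G_{s_1-s}(\zeta).
\]
In both cases $F\in\Oc_\ell^{\kappa-1}(\ell^{-1}VW)$, and $\kappa-1+\eta>1$. Lemma~\ref{lem:pair} with $|\alpha|=1$ again gives $h\ell^{\eta-2}\int VW$.
\end{proof}

We now decompose the datum by scales. Let $v_{-1}=0$ and $v_l=2^lh$ for $0\le l\le l_*$, where $\tau\le v_{l_*}<2\tau$. Thus $l_*\ls L_m$. Define
\begin{gather*}
\psi_l=H_{v_{l-1}/2}-H_{v_l-v_{l-1}/2},\qquad\ph_l=H_{v_{l-1}/2}*(2\delta-H_{v_{l-1}}-H_{v_l})*\ph,\\
\ph_*=(2H_{v_{l_*}}-H_{2v_{l_*}})*\ph .
\end{gather*}
Since $\psi_l*\ph_l=\big[(\delta-H_{v_l})^{*2}-(\delta-H_{v_{l-1}})^{*2}\big]*\ph$, we have $\ph=\ph_*+\sum_l\psi_l*\ph_l$. Hence
\begin{equation}\label{decomp}
I[\ph]=I[\ph_*]+\sum_{l=0}^{l_*}\int I[\psi_l(\cdot-y)]\,\ph_l(y)\dd y .
\end{equation}
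The same identity holds for a Dirac datum, with $\ph_0$ a measure.

\begin{lemma}\label{lem:atom}
For $0\le l\le l_*$,
\[
|I[\psi_l(\cdot-y)]|\ls\tau^{\rho/2}m^{-p}\,(\tau/v_l)^{b/2}\,G_\tau(x_0-y).
\]
Moreover $|I[\ph_*]|\ls\tau^{(\rho+k)/2}m^{-p}$ and $|I[(\delta_y)_*]|\ls\tau^{\rho/2}m^{-p}G_\tau(x_0-y)$.
\end{lemma}

\begin{proof}
Redefine $\A=\Delta$ after time $T$, so that $P_{s,T}H_v(\cdot-y)=\Gamma(s,\cdot\,;T+v,y)$. For a given $j$ put
\[
f=P_{t_j,T}\,\psi_l(\cdot-y),\qquad\lambda^2=T-t_j+v_l,\qquad\omega_j=v_l^{\kappa/2}\lambda^{-2-\kappa},\qquad W=\omega_jG_{\lambda^2}(\cdot-y).
\]

\emph{Step 1: regularity of $f$.} Unless $(j,l)=(m,0)$, we claim that
\begin{equation}\label{freg}
|D^\beta f|\ls\lambda^{2-|\beta|}W,\qquad D^\beta f\in\Oc^\kappa_\lambda(W),\qquad|\beta|\le2 .
\end{equation}
If $T-t_j\le v_l$, then $f$ is a difference of two fundamental solutions with time lags $\asymp\lambda^2\asymp v_l$. So \eqref{gauss} and Lemma~\ref{lem:reg}(ii) apply. Otherwise let $s'=(t_j+T)/2$. Since $\psi_l$ annihilates affine functions, Lemma~\ref{lem:reg}(i) and \eqref{taylor} give $|P_{s',T}\psi_l(\cdot-y)|\ls\lambda^2W$. Now use \eqref{gauss} on the first half of $[t_j,s']$, and then Lemma~\ref{lem:reg}(ii).

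\emph{Step 2: one time step.} Let $j\ge2$ and $\ell=\min\{\sigma,\lambda\}$. We claim that
\begin{equation}\label{onestep}
\Big|\int g\,E_jf\Big|\ls h^{p+1}\tau^{(\rho-r)/2}\big(\ell^{-b}+\lambda^{-b}\big)\,\omega_j\,G_\tau(x_0-y).
\end{equation}
Write $E_j=R_r+\sum_{N<n<r}U_n$. Note that $\int VW\ls\omega_jG_\tau(x_0-y)$ and $\tau^{(\rho-r)/2}\gtrsim1$. The part $R_r$ satisfies \eqref{onestep} by Lemmas~\ref{lem:reg}(i) and~\ref{lem:osc}, or directly by \eqref{Rb} if $(j,l)=(m,0)$.

For the other parts, $n\in\{2p-1,2p\}$ and $n\ge\rho$. Let $\Psi_\beta(z,x)=d_{n,\beta}(z)(D^\beta K^z_{t_{j-1},t_j}*f)(x)$. Put $\min\{|\beta|,2p+2-n\}\le3$ derivatives on $f$ and the rest on $K^z$. By \eqref{Un} and \eqref{freg},
\[
\|\Psi_\beta(\cdot,x)\|_{r-n}\ls h^{p+1}\lambda^{n-2p}W(x),\qquad\text{and}\qquad|\Psi_\beta(z,x)|\ls h^{p+1}\lambda W(x)\quad\text{if }|\beta|\le1 .
\]
If $(j,l)=(m,0)$, the same bounds follow by putting all derivatives on $K^z$.

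If $\lambda^2\asymp\tau$, and in particular if $j\le m/2$, the first bound gives \eqref{onestep}, because $\lambda^{n-2p}\ls\lambda^{-b}\tau^{(\rho-r)/2}$. Let $j>m/2$, so that $\sigma^2\asymp\tau\gtrsim\lambda^2$. For $|\beta|\le1$ we use the second bound and $\lambda\ls\lambda^{-b}$. For $|\beta|\ge2$, expand $z\mapsto g(z)\Psi_\beta(z,x)$ at $z=y$ to degree $<r-n<\kappa$, and set $z=x$. The polynomial part has zero integral in $x$, because $\Psi_\beta(z,\cdot)$ annihilates affine functions for every $z$. By \eqref{absorb}, the remainder has integral
\[
\ls h^{p+1}\lambda^{n-2p}(\lambda/\sigma)^{r-n}\,\omega_jV(y)\ls h^{p+1}\lambda^{-b}\tau^{(\rho-r)/2}\,\omega_jG_\tau(x_0-y).
\]
This proves \eqref{onestep}.

\emph{Step 3: summation.} Since $\kappa+b>0$ and $b<2$,
\[
\sum_jh\,\lambda^{-b}\omega_j\ls v_l^{-b/2},\qquad\sum_{2\le j\le m/2}h\,\sigma^{-b}\omega_j\ls\tau^{-b/2}(v_l/\tau)^{\kappa/2}\ls v_l^{-b/2}.
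\]
As $h^p\tau^{(\rho-r)/2}=\tau^{(\rho+b)/2}m^{-p}$, the terms with $j\ge2$ obey the stated bound. By \eqref{Rf}, the term $j=1$ is $\ls\tau^{\rho/2}m^{-1-\rho/2}(v_l/\tau)^{\kappa/2}G_\tau(x_0-y)$. This suffices because $1+\rho/2\ge p$.

For $\ph_*$ and $(\delta_y)_*$, the second property in \eqref{freg} holds for every $j$ with $\lambda^2=\tau$, by \eqref{gauss} and Lemma~\ref{lem:reg}(ii). The weights are $W=\tau^{k/2-1}$ and $W=\tau^{-1}G_\tau(\cdot-y)$ respectively. Step 2 in the case $\lambda^2\asymp\tau$, and the same summation, give the last two estimates.
\end{proof}

For a Dirac datum, \eqref{decomp} and Lemma~\ref{lem:atom} give
\[
|I[\delta_y]|\ls\tau^{\rho/2}m^{-p}\,G_\tau(x_0-y)\sum_l(\tau/v_l)^{b/2}.
\]
The sum is $\ls m^{b/2}$, $L_m$ or $1$ according as $b>0$, $b=0$ or $b<0$. This is the bound in \eqref{ker}.

For $\ph\in\Cc^k$ we have $|\ph_l|\ls v_l^{k/2}$, and
\[
|I[\ph]|\ls\tau^{(\rho+k)/2}m^{-p}\Big(1+\sum_l(\tau/v_l)^{(b-k)/2}A_l\Big),\qquad A_l=v_l^{-k/2}\int G_\tau(x_0-y)|\ph_l(y)|\dd y\ls1 .
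\]
This is the bound in \eqref{sol} unless $b=k\in\{0,1\}$. In that case, by the Cauchy--Schwarz inequality, it suffices to show $\sum_{l\ge1}A_l^2\ls1$. For $l\ge1$, the function $v_l^{-k/2}\ph_l$ is the convolution of $\nabla^k\ph\in L^\infty$ with $v_l^{-d/2}\chi(\cdot/\sqrt{v_l})$, where $\chi$ is a fixed Schwartz function of mean zero. Let $B$ be a ball of radius $\sqrt\tau$. By Plancherel's theorem, the part of $\nabla^k\ph$ in $2B$ contributes $\ls|B|$ to $\sum_lv_l^{-k}\int_B|\ph_l|^2$. The rest contributes $\ls|B|\sum_lv_l/\tau\ls|B|$, by the decay of $\chi$. Summing over a lattice of such balls against $G_\tau$ gives $\sum_{l\ge1}A_l^2\ls1$. \qed

\subsection{Proof of Proposition \ref{prop} for $r\le1$}

Now $N=0$ and $\rho=r$. By Lemma~\ref{lem:local}, the terms $j=1$ and $j=m$ contribute $\ls\tau^{(r+k)/2}(m^{-1-r/2}+m^{-(r+k)/2})$. For $\delta_y$ the same holds with $k=0$ and a factor $G_\tau(x_0-y)$.

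Let $2\le j\le m-1$ and $\lambda^2=T-t_j$. Put $W=\lambda^{k-2}$, or $W=\lambda^{-2}G_{\lambda^2}(\cdot-y)$ for a Dirac datum. Write $w=D^\alpha u(s)$ and $K^z=K^z_{t_{j-1},s}$. By \eqref{frozen},
\[
I_j=\sum_\alpha\int_{t_{j-1}}^{t_j}\!\iint\big(a_\alpha(s,x')-a_\alpha(s,x)\big)\,g(x)K^x(x-x')\,w(x')\dd x\dd x'\dd s .
\]
The first factor is antisymmetric in $(x,x')$, so the rest of the integrand may be replaced by its antisymmetric part. With $v=s-t_{j-1}$ and $x'=x+\zeta$, we have $|K^x(-\zeta)-K^{x'}(\zeta)|\ls(|\zeta|^r+\sqrt v)G_v(\zeta)$, where $\sqrt v$ accounts for the drift. Therefore
\begin{multline}\label{sym}
|I_j|\ls h^{r/2}\sum_\alpha\int_{t_{j-1}}^{t_j}\!\iint G_v(\zeta)\Big(|g(x+\zeta)-g(x)|\,W(x)\\
+V(x)\,|w(x+\zeta)-w(x)|+h^{r/2}V(x)W(x)\Big)\dd x\dd\zeta\dd s .
\end{multline}
Put $n_j=\min\{j-1,m-j\}$.

\medskip\noindent\emph{Case 1: $k<r$, or a Dirac datum.} Choose $k<\kappa<r$. By Lemma~\ref{lem:reg} and \eqref{sym},
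\[
\sum_j|I_j|\ls h^{(r+k)/2}\sum_j(m-j)^{k/2-1}n_j^{-\kappa/2}\ls h^{(r+k)/2}.
\]
For $\delta_y$ the same holds with $k=0$ and a factor $G_\tau(x_0-y)$.

\medskip\noindent\emph{Case 2: $r<1$ and $k\ge r$.} By \eqref{mod} and \eqref{sym},
\[
\sum_j|I_j|\ls h^r\tau^{k/2}+h^{(r+k)/2}\sum_j(m-j)^{k/2-1}n_j^{-1/2}.
\]
The last sum is $\ls1$ if $k<1$, and $\ls m^{(k-1)/2}L_m$ if $k\ge1$. Since $r<1$, the total is $\ls\tau^{(r+k)/2}m^{-r}$.

\medskip\noindent\emph{Case 3: $r=1\le k$.} Write $g(s)=\Gamma(t,x_0;s,\cdot)$. We first check that
\begin{equation}\label{shift}
\|g(s)-g(t_{j-1})\|_{L^1}\ls\sqrt h/\sigma,\qquad s\in[t_{j-1},t_j].
\end{equation}
By \eqref{zyg}, $|g-H_h*g|\ls\sqrt h\,V/\sigma$ at all these times. By \eqref{duh}, $\partial_sH_h*g=\sum_\alpha(-D)^\alpha H_h*(a_\alpha g)$. Freezing $a_\alpha$ at the point of evaluation and using \eqref{zyg} bounds this by $CV/(\sigma\sqrt h)$. So \eqref{shift} follows.

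Put $X(s)=\|\nabla g(s)\|_{L^1}$ and $Y(s)=\int G_{s-t}(x-x_0)|\nabla^3u(s,x)|\dd x$. These weak derivatives exist by the estimates below. From \eqref{sym} and \eqref{shift},
\begin{equation}\label{XY}
\sum_{j=2}^{m-1}|I_j|\ls h\int_{t+h}^{T-h}\Big((T-s)^{k/2-1}\big(X(s)+(s-t)^{-1/2}\big)+Y(s)\Big)\dd s .
\end{equation}
For $i\ge1$ let $\sigma_i^2=2^{-i}\tau$ and $\mathcal J_i=[t+\sigma_i^2,t+2\sigma_i^2]$. We claim that
\begin{equation}\label{energy}
\int_{\mathcal J_i}X^2\dd s\ls1,\qquad\int_{\mathcal J_i}(T-s)^{(3-k)/2}\,Y^2\dd s\ls\tau^{(k-1)/2}.
\end{equation}
Granting this, apply the Cauchy--Schwarz inequality on each $\mathcal J_i$. For $i\ge2$ the contribution to the integral in \eqref{XY} is $\ls\sigma_i\tau^{k/2-1}$. For $i=1$ it is $\ls\tau^{(k-1)/2}$ if $k>1$. If $k=1$ it is $\ls1+\big(\int_t^{T-h}(T-s)^{-1}\dd s\big)^{1/2}\ls L_m^{1/2}$. So \eqref{XY} is $\ls\tau^{(1+k)/2}m^{-1}L_m^\nu$, as required.

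To prove \eqref{energy}, let $B$ be a ball with center $z$ and radius $\sigma_i$. Let $\chi$ be a cutoff equal to $1$ on $B$ and supported in $2B$. Since the coefficients are Lipschitz, $g_\eps=H_\eps*g$ satisfies
\[
\partial_sg_\eps=\operatorname{div}\big((a_{ll'})\nabla g_\eps+F_1\big)+F_0,\qquad|F_0|+|F_1|\ls G_{s-t}(\cdot-x_0),
\]
uniformly for small $\eps$. Multiply by $\chi^2\bar g_\eps$ times a cutoff in time, take real parts, and let $\eps\to0$. This gives Caccioppoli's inequality $\int_{\mathcal J_i}\int_B|\nabla g|^2\ls|B|\,G_{\sigma_i^2}(z-x_0)^2$. Summing over a lattice of balls with the Cauchy--Schwarz and Minkowski inequalities gives the first bound in \eqref{energy}.

Next let $f$ be a first-order spatial difference quotient of $u$, and let $F=(\partial_s+\sum a_{ll'}\partial_{x_lx_{l'}})f$. Then $|F|+|\nabla f|\ls\|u(s)\|_2\ls(T-s)^{k/2-1}$. Also $|f|\ls1$, by \eqref{frozen} differentiated once with $s'=T$. Multiply the equation by $\chi^2\bar f$, and separately by $\operatorname{div}(\chi^2\nabla\bar f)$, and integrate by parts. Ellipticity and $|\nabla a_{ll'}|\ls1$ give
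\begin{align}
-\frac{\mathrm d}{\mathrm ds}\int\chi^2|f|^2+c\int\chi^2|\nabla f|^2&\le C\int_{2B}\big(\sigma_i^{-2}|f|^2+|F||f|\big),\label{E1}\\
-\frac{\mathrm d}{\mathrm ds}\int\chi^2|\nabla f|^2+c\int\chi^2|\nabla^2f|^2&\le C\int_{2B}\big(\sigma_i^{-2}|\nabla f|^2+|F|^2\big).\label{E2}
\end{align}
For $i\ge2$, integrating \eqref{E2} gives $\int_{\mathcal J_i}\int_B|\nabla^2f|^2\ls|B|\tau^{k-2}$. For $i=1$, multiply \eqref{E2} by $(T-s)^{(3-k)/2}$ and integrate:
\[
\int_{\mathcal J_1}\!\int_B(T-s)^{(3-k)/2}|\nabla^2f|^2\ls|B|\tau^{(k-1)/2}+\int_{\mathcal J_1}\!\int_{2B}(T-s)^{(1-k)/2}|\nabla f|^2 .
\]
The last integral is $\ls|B|\tau^{(k-1)/2}$. For $k>1$ this follows from the pointwise bound on $\nabla f$, and for $k=1$ from \eqref{E1} applied to $2B$. Let the difference quotient tend to a derivative, use $Y^2\le\int G_{s-t}(\cdot-x_0)|\nabla^3u|^2$, and sum over the balls. This proves \eqref{energy}, and with it Proposition~\ref{prop} and Theorem~\ref{th:large}. \qed

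\section{Proof of Theorem \ref{th:lower}: optimality of the bounds}\label{sec:lower}

We may take $d=1$, since we can add the Laplacian in the other variables. Consider
\[
\A^\eps=\big(1+\eps q(s,x)\big)\partial_x^2,\qquad\sup_s\|q(s,\cdot)\|_r\ls1,\qquad\eps\in\mathbb C .
\]
Take a sequence of examples $(q,\ph)$ with $\tau\to0$ or $m\to\infty$. Let $F_i(\eps)$ be a point value or a Fourier coefficient of the error, divided by the claimed rate. By Lemma~\ref{lem:class} and Theorems~\ref{th:small} and~\ref{th:large}, the $F_i$ are holomorphic and uniformly bounded on a fixed disc around $0$.

Suppose that $|F_i'(0)|+|F_i''(0)|\gtrsim1$. Then $\liminf_i\sup_{0<\eps<\eps_0}|F_i(\eps)|>0$ for every small $\eps_0>0$. Otherwise, by Montel's theorem and the identity theorem, a subsequence would tend to zero with all its derivatives. So it suffices to bound the first or second $\eps$-derivative of the error at $\eps=0$ from below. By linearity we may use complex $\ph$, and for the first derivative also complex $q$.

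At $\eps=0$ the local error vanishes. Take $q=\chi(s)\ee^{\ii\omega x}$ and the datum $\ee^{\ii\xi x}$. By \eqref{Rduh}, the derivative of the local error on $[s_0,s_1]$ is
\begin{equation}\label{var}
-\xi^2\ee^{\ii(\xi+\omega)x}\int_{s_0}^{s_1}\chi(s)\,\ee^{-(s_1-s)\xi^2}\,\Theta(s-s_0;\xi,\omega)\dd s,
\end{equation}
where
\[
\Theta(v;\xi,\omega)=\int H_v(\zeta)\ee^{\ii\xi\zeta}\sum_{n>N}\frac{(\ii\omega\zeta)^n}{n!}\dd\zeta=\sum_{j\ge p}\frac{(-v)^j}{j!}\sum_{n=N+1}^{2j}\binom{2j}n\omega^n\xi^{2j-n}.
\]
In particular,
\begin{equation}\label{Theta}
\Theta(v;\xi,-\xi)=c_N(v\xi^2)^p\big(1+O(v\xi^2)\big),\qquad|c_N|=\frac1{p!}\binom{2p-1}N\ne0 .
\end{equation}

\medskip\noindent\emph{Small times.} For $\chi=1$ and $[s_0,s_1]=[t,T]$, the value of \eqref{var} at $x=0$ is $S(\sqrt\tau\xi,\sqrt\tau\omega)$. Here $S$ is an entire function divisible by $\xi^2\omega^{N+1}$. By the series for $\Theta$, neither the coefficient of $\xi^2$ nor that of $\omega^{N+1}$ in $S$ vanishes identically. Choose $\xi_0,\omega_0>0$ at which $S$ and these two coefficients are nonzero. Take $q=|\omega|^{-r}\ee^{\ii\omega x}$ and $\ph=|\xi|^{-k}\ee^{\ii\xi x}$, with
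\[
(\xi,\omega)=(\xi_0/\sqrt\tau,\ \omega_0/\sqrt\tau),\qquad(\xi_0/\sqrt\tau,\ 1),\qquad(1,\ \omega_0/\sqrt\tau),\qquad(1,-1).
\]
The derivatives have exact orders $\tau^{(r+k)/2}$, $\tau^{(N+1+k)/2}$, $\tau^{1+r/2}$ and $\tau^{p+1}$ respectively. This proves the first assertion.

\medskip\noindent\emph{Large times: the first derivative.} By scaling, let $[t,T]=[0,1]$. Choose $w_0\in\,]0,1[$ such that the factor $1+O(v\xi^2)$ in \eqref{Theta} is at least $\frac12$ for $v\xi^2\le w_0$. Let $n$ be the largest integer with $2h\,16^n\le w_0$. Then $4^n\asymp\sqrt m$ and $n\asymp L_m$. Take a smooth $\chi$ with $\mathbf 1_{[2,3]}\le\chi\le\mathbf 1_{[1,4]}$ and set
\[
q(s,x)=\sum_{l=1}^n\chi\big(16^l(1-s)\big)\,4^{-lr}\,\overline{q_l(x)} .
\]
Here $q_l$ is a trigonometric polynomial with $|q_l|\le1$ and frequencies in $\frac23 4^l\le|\xi|\le\frac43 4^l$. The time supports are disjoint, so $\|q(s,\cdot)\|_r\ls1$ by Bernstein's inequality.

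Let $\ph$ be a trigonometric polynomial with $\hat\ph\,\overline{\hat q_l}\ge0$ for all $l$. Let $\mathcal D$ be the mean over a period of the $\eps$-derivative of $u(0)-\bar u_{N,m}(0)$. By \eqref{tele}, \eqref{var} and orthogonality,
\[
\mathcal D=-\sum_{l,\xi}4^{-lr}\,\hat\ph(\xi)\overline{\hat q_l(\xi)}\,\xi^2\int_0^1\chi\big(16^l(1-s)\big)\ee^{-(1-s)\xi^2}\,\Theta\big(s-h\lfloor s/h\rfloor;\xi,-\xi\big)\dd s .
\]
By \eqref{Theta} all terms have the same sign. The $l$-th cutoff equals $1$ on an interval of length $16^{-l}\ge2h$. Hence, with the normalized $L^2$ product,
\begin{equation}\label{D}
|\mathcal D|\gtrsim m^{-p}\sum_{l=1}^n4^{l(2p-r)}\langle\ph,q_l\rangle .
\end{equation}
We make four choices.
\begin{enumerate}
\item[(a)] Keep a single $l$, with $q_l=\ee^{\ii4^lx}$ and $\ph=4^{-lk}q_l$. For $l=1$ we get $m^{-p}$, and for $l=n$ we get $m^{-(r+k)/2}$. With $k=0$, this also gives the lower bound for the kernel when $r\ne2p$.

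\item[(b)] Let $r+k=2p$ and $k\notin\mathbb Z$. Take $q_l=\ee^{\ii4^lx}$ and $\ph=\sum_{l\le n}4^{-lk}q_l$. Then $\|\ph\|_k\ls1$ and $|\mathcal D|\gtrsim nm^{-p}$.

\item[(c)] Let $r+k=2p$ and $k\in\{0,1\}$. We use the classical Riesz products (see \cite{Zy})
\[
\Pi_l=\prod_{i=1}^l\big(1+\ii n^{-1/2}\cos4^ix\big),\qquad1\le|\Pi_l|\le\ee^{1/2}\quad(l\le n).
\]
The difference $\Pi_l-\Pi_{l-1}$ has its frequencies in the $l$-th block, and its $L^2$ and supremum norms are $\asymp n^{-1/2}$. Let $\phi_l$ be this difference if $k=0$, and its primitive of mean zero if $k=1$. Both norms of $\phi_l$ are $\asymp4^{-lk}n^{-1/2}$. Take $\ph=\sum_l\phi_l$ and $q_l=\phi_l/\|\phi_l\|_0$. Then $\ph^{(k)}=\Pi_n-1$ is bounded, and \eqref{D} gives $|\mathcal D|\gtrsim\sqrt n\,m^{-p}$.

\item[(d)] For the kernel with $r=2p$, take $q_l=\ee^{\ii4^lx}$ and $\ph=\prod_{l\le n}(1+\cos4^lx)$. Then $\langle\ph,q_l\rangle=\frac12$, so $|\mathcal D|\gtrsim nm^{-p}$. Since $\ph\ge0$ has mean one, $\|G_1*\ph\|_0\ls1$. Thus the error for this datum is $\ls\sup|\Gamma-\bar\Gamma_{N,m}|/G_1$, and the functions $F_i$ are bounded by \eqref{ker}.
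\end{enumerate}
In (a) and (b) the time cutoffs may be replaced by $1$.

\medskip\noindent\emph{Large times: the second derivative.} The exponent $r$ in $\mu$ matters only for $N=0$ and $r<1$. In that case take $\xi=\lceil\sqrt m\rceil$, $q=\xi^{-r}\cos\xi x$ and $\ph=\ee^{\ii x}$. We compare the coefficients of $\eps^2\ee^{\ii x}$ as $m\to\infty$. For $u(0)$, two iterations of Duhamel's formula give
\[
\frac{\xi^{-2r}}4\sum_{\omega=1\pm\xi}\int_0^1(1-v)\,\omega^2\ee^{-v\omega^2}\ee^{-(1-v)}\dd v=\frac{\xi^{-2r}}{2\ee}\big(1+o(1)\big).
\]
For the scheme, $Q_j\ee^{\ii\omega x}=\ee^{-h\omega^2(1+\eps q(x))}\ee^{\ii\omega x}$. The terms in which both factors $\eps$ come from one step add up to $O(h\xi^{-2r})$. Since $h\xi^2\to1$, the others add up to
\[
\frac{\xi^{-2r}}4\sum_{\omega=1\pm\xi}\ \sum_{i=1}^{m-1}(m-i)h^2\omega^2\ee^{-ih\omega^2}\ee^{-(m-i)h}=\frac{\xi^{-2r}}{2\ee(\ee-1)}\big(1+o(1)\big).
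\]
The difference is $\asymp\xi^{-2r}\asymp m^{-r}$. This completes the proof. \qed

\end{document}
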